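# On Giraud's theorem for enriched ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the left exact localizations of $\mathcal V$-enriched presheaf ∞-categories, for every compactly generated symmetric monoidal ∞-category $\mathcal V$, by three exactness axioms extending those of Giraud and Lurie. No truncatedness or hypercompleteness is assumed. When $\mathcal V$ consists of the $(\infty,d)$-categories, with $0\le d\le\omega$, we reformulate the axioms in terms of directed congruences. For finite $d$, we show that Nuiten's straightening theorem yields descent for fibrations in each of the resulting topoi.

## 1. Introduction

A family of spaces over a colimit is the same as a compatible system of families over its terms. This property, *descent*, characterizes the ∞-topoi. Giraud's theorem, in the form due to Toën–Vezzosi and Lurie, splits it into three conditions: a presentable ∞-category is an accessible left exact localization of a presheaf ∞-category if and only if its colimits are universal, its coproducts are disjoint and its groupoid objects are effective [HTT, 6.1.0.6].

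For higher categories, descent takes the form of straightening. Nuiten [Nui] identifies the $d$-cocartesian fibrations over $B$ with the functors from $B$ to the category $\mathrm{Cat}_d$ of $(\infty,d)$-categories, so that such fibrations can be glued along arbitrary colimits. This suggests that $\mathrm{Cat}_d$ is the simplest member of a class of higher topoi, and raises the question of how to recognize the other members.

The question makes sense over any base of enrichment $\mathcal V$. A *$\mathcal V$-topos* is an accessible localization of a category of $\mathcal V$-valued presheaves whose reflector preserves finite weighted limits. Giraud's axioms cannot be used as they stand, since they may fail in $\mathcal V$ itself. For instance, the pushout $[1]\amalg_{[0]}[1]=[2]$ is not stable under base change along $\{0<2\}\to[2]$.

The aim of this paper is to solve the recognition problem for all compactly generated bases. We fix a class of compact objects of $\mathcal V$, the *shapes*; one can always take all compact objects. A diagram in a $\mathcal V$-category is *special* if, after applying any corepresentable functor, its colimit is computed shape by shape. A groupoid object is a *congruence* if cells that match up to an arrow of the groupoid can locally be glued. A *sum* is a coproduct of tensors with shapes. Precise definitions are in Section 3.1.

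**Theorem A** (Theorem 3.4). *Let $\mathcal V$ be a compactly generated presentably symmetric monoidal ∞-category whose compact objects contain the unit and are closed under tensor products. A presentable $\mathcal V$-category is a $\mathcal V$-topos if and only if:*

- (G1) *colimits of special diagrams are stable under base change and commute with cotensors by shapes;*
- (G2) *sums are exact;*
- (G3) *congruences are effective.*

For spaces, this contains the theorem quoted above. Already in that case, (G1) does not follow from the other two axioms (Example 3.8). The theorem applies equally to bases such as $n$-fold categories or small stable categories. Its proof places the $\mathcal V$-valued presheaves inside an ordinary ∞-topos on which cotensoring with a shape preserves all colimits. We also show that every $\mathcal V$-topos is cut out of such an ∞-topos by finite limit conditions (Proposition 2.5).

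For a general base, (G2) says that a certain colimit functor is left exact, which is less elementary than its classical counterpart. For higher categories we can do better. A map $A\to B$ has a *kernel*, consisting of its comma object and higher analogues. A *directed congruence* is a diagram with the formal properties of such a kernel.

**Theorem B** (Theorem 4.3). *Let $0\le d\le\omega$. A presentable $\mathrm{Cat}_d$-category is a $\mathrm{Cat}_d$-topos if and only if it satisfies* (G1) *and:*

- (G2′) *colimits indexed by spaces satisfy descent and commute with cotensors by cells;*
- (G3′) *surjections are stable under base change, every surjection is the quotient of its kernel, and every directed congruence is the kernel of its quotient.*

Finally, we return to straightening.

**Theorem C** (Theorem 5.1). *Let $d$ be finite. In every $\mathrm{Cat}_d$-topos, the category of $d$-cocartesian fibrations over a colimit is the limit of the categories of $d$-cocartesian fibrations over its terms.*

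Several forms of Theorem A are classical. Besides those for sets and spaces, there are the Gabriel–Popescu theorem for abelian groups [GP], its version for connective spectra [SAG, §C.2], and Street's theorem for ordinary categories [Str]. For a 1-categorical base, Borceux and Quinteiro [BQ] describe enriched localizations by topologies. Garner and Lack [GL] characterize $\mathcal V$-topoi by left exactness of the entire colimit functor, and (G2) is modelled on their notion of exactness for a class of colimits. The kernel–quotient formalism of Section 4 adapts that of Street and Bourke–Garner [BG].

Abellán and Martini [AM] characterize, by descent for fibrations, the localizations of $\mathrm{Cat}_1$-valued presheaves that preserve oriented pullbacks. This is a wider class than ours (Remark 5.2). They also announce work of Loubaton on a description by congruences. Loubaton [Lou2] proves an effectivity theorem for higher categories, using Gray rather than cartesian cotensors, and proposes a Giraud theorem for $(\infty,n)$-topoi as a goal. Theorem B is such a theorem. Our special diagrams are a representable variant of his special colimits.

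### Outline

Section 2 constructs the ambient ∞-topos. Section 3 states the axioms and proves Theorem A. Sections 4 and 5 prove Theorems B and C.

### Conventions and notation

We drop the prefix "∞", and $\mathcal V$ is always as in Theorem A. We write $\mathrm{PSh}$ for presheaves of spaces. In a $\mathcal V$-category $\mathcal X$, the hom-objects, mapping spaces, tensors and cotensors are $\mathcal X(A,B)$, $\mathrm{Map}(A,B)$, $K\otimes A$ and $A^K$. A *presentable* $\mathcal V$-category is a $\mathcal V$-module in presentable categories.

*Finite limits* are terminal objects, pullbacks, retracts and cotensors by compact objects. A $\mathcal V$-functor preserving them is *left exact*. We use the enriched Yoneda lemma, the universal property of enriched presheaves, and the pointwise computation of their limits and colimits [Hin, Hei].

## 2. Enriched presheaves inside an ordinary topos

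### 2.1. Shapes

Let $\mathbb S\subseteq\mathcal V$ be a full subcategory of compact objects that contains the unit and is closed under tensor products and finite coproducts. A *gluing square* is a square $\sigma$ in $\mathbb S$ that is a pushout $K=K_1\amalg_{K_0}K_2$ in $\mathcal V$. Let $\mathcal U=\mathrm{PSh}(\mathbb S)$, with Day convolution.

**Definition 2.1.** We call $\mathbb S$ a *system of shapes* if:

1. the restricted Yoneda functor identifies $\mathcal V$ with the full subcategory of $\mathcal U$ of presheaves sending $\emptyset$ to a point and gluing squares to pullbacks;
2. this subcategory is closed under Day convolution with objects of $\mathbb S$.

The compact objects always form a system of shapes, because $\mathcal V$ is their ind-completion. For spaces or sets one can also take the finite sets. From now on $\mathbb S$ is fixed. Every compact object is a retract of a finite colimit of shapes. The reflector $\mathcal U\to\mathcal V$ is symmetric monoidal, so we can regard $\mathcal V$-categories as $\mathcal U$-categories.

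**Lemma 2.2.** *Let $\mathcal C$ be a small $\mathcal V$-category with finite limits. Every left exact functor $\Phi\colon\mathcal C\to\mathcal V$ is a filtered colimit of corepresentable functors.*

*Proof.* The functor $\mathrm{Map}(1,\Phi(-))$ preserves pullbacks and the terminal object, so its category of elements is cofiltered. The Yoneda lemma gives a map $\operatorname{colim}\mathcal C(c_\alpha,-)\to\Phi$ indexed by the opposite category. It becomes an equivalence after applying $\mathrm{Map}(1,-)$. Both sides preserve cotensors by compact objects $K$, so it also becomes an equivalence after applying each $\mathrm{Map}(K,-)$. ∎

### 2.2. Presheaves

For a small $\mathcal V$-category $\mathcal C$, consider
$$\mathcal P=\mathrm{Fun}_{\mathcal V}(\mathcal C^{op},\mathcal V)\ \subseteq\ \widehat{\mathcal P}=\mathrm{Fun}_{\mathcal U}(\mathcal C^{op},\mathcal U).$$
We identify objects of $\mathcal C$ with the presheaves they represent, and write $K\cdot F$ for the pointwise tensor of a presheaf. The objects $K\cdot c$, with $K\in\mathbb S$ and $c\in\mathcal C$, are the *generators*.

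**Lemma 2.3.**

1. *The category $\widehat{\mathcal P}$ is the category of presheaves of spaces on the generators.*
2. *For each shape $K$, the functor $(-)^K$ preserves all limits and colimits in $\widehat{\mathcal P}$.*
3. *An object $F$ lies in $\mathcal P$ if and only if $F^\emptyset\simeq1$ and, for each gluing square $\sigma$, the map*
$$F^K\longrightarrow F^\sigma:=F^{K_1}\times_{F^{K_0}}F^{K_2}$$
*is an equivalence.*
4. *The subcategory $\mathcal P$ contains the generators. It is closed under limits, filtered colimits, and tensors and cotensors with shapes.*

*Proof.* The generators corepresent the functors $F\mapsto F(c)(K)$. These preserve colimits and are jointly conservative, which gives (1) by [HTT, 5.1.6.11]. The formula $F^K(c)(K')=F(c)(K\otimes K')$ gives (2). Together with Definition 2.1, it also gives (3) and (4). ∎

### 2.3. Localizations

Let $\mathcal X\subseteq\mathcal P$ be an accessible reflective subcategory that is closed under cotensors. We write $L\colon\widehat{\mathcal P}\to\mathcal X$ for the reflector and $\eta_F\colon F\to LF$ for the unit. An *$L$-equivalence* is a map inverted by $L$.

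For a set $\Sigma$ of maps in $\widehat{\mathcal P}$, let $\Sigma'$ consist of the base changes, along maps from generators, of the members of $\Sigma$ and their iterated diagonals. The main theorem of [ABFJ] says that the $\Sigma'$-local objects form a left exact localization $a\colon\widehat{\mathcal P}\to\mathcal E$. Moreover, $a$ is initial among the left exact colimit-preserving functors to ∞-topoi that invert $\Sigma$.

**Lemma 2.4.** *Suppose that $\Sigma$ is closed under cotensors by shapes, that $\Sigma'$ consists of $L$-equivalences, and that $a$ inverts $K\cdot g$ for all $K\in\mathbb S$ and $g\in\Sigma'$. Then $\mathcal X\subseteq\mathcal E$, and $a$ commutes with cotensors by shapes.*

*Proof.* The second assumption gives $\mathcal X\subseteq\mathcal E$. By the third, $\mathcal E$ is closed under $(-)^K$. The functor $a\circ(-)^K$ is left exact, preserves colimits and inverts $\Sigma$, so it inverts every map that $a$ inverts. Hence $F^K\to(aF)^K$ exhibits its target as $a(F^K)$. ∎

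**Proposition 2.5.** *If $L|_{\mathcal P}$ is left exact, there is a left exact localization $a\colon\widehat{\mathcal P}\to\mathcal E$ that commutes with cotensors by shapes, inverts the $L$-equivalences of $\mathcal P$, and satisfies $\mathcal X=\mathcal E\cap\mathcal P$.*

*Proof.* By accessibility, some set $\Sigma$ generates the $L$-equivalences of $\mathcal P$ under filtered colimits. We may close it under cotensors by shapes. By Lemma 2.3(4), the associated functor $a$ inverts all $L$-equivalences of $\mathcal P$. These include the maps in $\Sigma'$, by left exactness, and their tensors with shapes. So Lemma 2.4 applies. If $F\in\mathcal E\cap\mathcal P$, then $\eta_F$ is a map in $\mathcal E$ inverted by $a$, so $F\in\mathcal X$. ∎

## 3. Giraud's theorem over a base

In this section $\mathcal X$ is a presentable $\mathcal V$-category.

### 3.1. The axioms

**Definition 3.1.** A small diagram $(A_i)$ in $\mathcal X$ is *special* if, for every $T\in\mathcal X$, the presheaf
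$$K\longmapsto\operatorname{colim}_i\mathrm{Map}(K\otimes T,A_i)$$
on $\mathbb S$ lies in $\mathcal V$. A map $f\colon A\to B$ is a *cover* if $B$ is the colimit of a special diagram $(B_i)$ such that each $B_i\to B$ factors through $f$.

For example, filtered diagrams are special, and split epimorphisms are covers.

**Definition 3.2.** For a groupoid object $\Gamma$ and a gluing square $\sigma$, the *gluing map* is
$$g_\sigma(\Gamma)\colon\ \Gamma_1^{K_1}\times_{\Gamma_0^{K_1}}\Gamma_0^{K}\times_{\Gamma_0^{K_2}}\Gamma_1^{K_2}\ \longrightarrow\ \Gamma_0^{K_1}\times_{\Gamma_0^{K_0}}\Gamma_1^{K_0}\times_{\Gamma_0^{K_0}}\Gamma_0^{K_2}.$$
It sends $(u_1\colon x_1\to x|_{K_1},\ x,\ u_2\colon x|_{K_2}\to x_2)$ to $(x_1,\ u_2|_{K_0}\circ u_1|_{K_0},\ x_2)$. We call $\Gamma$ a *congruence* if all its gluing maps are covers. It is *effective* if it is the Čech nerve of the map from $\Gamma_0$ to its colimit.

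If $\Gamma$ is the Čech nerve of a map $A\to G$ in some $\widehat{\mathcal P}$, then unwinding the pullbacks shows:

$(*)$ the map $g_\sigma(\Gamma)$ is the base change of $A^K\to G^\sigma$ along $A^{K_1}\times_{G^{K_0}}A^{K_2}\to G^\sigma$.

A *site* for $\mathcal X$ is its subcategory $\mathcal C$ of $\kappa$-compact objects, where $\kappa$ is a regular cardinal such that $\mathcal X$ is $\kappa$-compactly generated and $\mathcal C$ is closed under finite limits and tensors with compact objects. Such cardinals exist by accessibility (cf. [HTT, §5.4.7]). The restricted Yoneda functor $\mathcal X\to\mathcal P$ preserves $\kappa$-filtered colimits, and is therefore fully faithful. This puts us in the situation of Section 2.3.

**Definition 3.3.** Fix a site. Let $\mathcal D\subseteq\mathcal P$ be the closure of $\mathcal X$ under finite limits and under the small sums $\coprod_i K_i\cdot F_i$ with $K_i\in\mathbb S$, all formed in $\mathcal P$. We say that *sums are exact* if $L|_{\mathcal D}$ is left exact.

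**Theorem 3.4.** *A presentable $\mathcal V$-category $\mathcal X$ is a $\mathcal V$-topos if and only if:*

- (G1) *for every special diagram $(A_i)$ with colimit $B$, every map $B'\to B$ and every shape $K$, we have $\operatorname{colim}(A_i\times_BB')\simeq B'$ and $\operatorname{colim}A_i^K\simeq B^K$;*
- (G2) *sums are exact for some site;*
- (G3) *every congruence is effective.*

*In that case, $L\colon\mathcal P\to\mathcal X$ is left exact for every site.*

### 3.2. Sufficiency

Assume (G1) and (G2). Let $\mathcal D_0\subseteq\mathcal D$ be the closure of $\mathcal C$ under finite limits and tensors with shapes in $\mathcal P$. It is small and contains the generators.

**Proposition 3.5.** *Let $F\in\mathcal P$.*

1. *The diagram $\mathcal D_0/F\to\mathcal X$, $D\mapsto LD$, is special and has colimit $LF$.*
2. *For each shape $K$, we have $L(F^K)\simeq(LF)^K$.*
3. *Every base change of $\eta_F$ in $\widehat{\mathcal P}$ is an $L$-equivalence.*

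*Proof.* Write $F|$ for the presheaf $\mathrm{Map}(-,F)$ on $\mathcal D_0$. Restriction to the generators is a colimit-preserving functor $\mathrm{PSh}(\mathcal D_0)\to\widehat{\mathcal P}$ that takes $F|$ to $F$. Thus $F=\operatorname{colim}_{\mathcal D_0/F}D$ in $\widehat{\mathcal P}$, and $LF=\operatorname{colim}LD$.

Fix $T\in\mathcal X$, and let $q$ be the colimit-preserving extension of $\mathrm{Map}(T,L(-))$ to $\mathrm{PSh}(\mathcal D_0)$. By (G2) and [HTT, 6.1.5.2], $q$ is left exact. Precomposition with $K\cdot(-)$ preserves colimits in $\mathrm{PSh}(\mathcal D_0)$, and takes $D|$ to $D^K|$ and $F|$ to $F^K|$. Using (G2) again, we obtain
$$q(F^K|)\simeq\operatorname{colim}_{\mathcal D_0/F}\mathrm{Map}(T,L(D^K))\simeq\operatorname{colim}_{\mathcal D_0/F}\mathrm{Map}(K\otimes T,LD),$$
naturally in $K$. The left side sends $\emptyset$ to a point and gluing squares to pullbacks. This proves (1).

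Lemma 2.3(2), (G2) and (G1) now give
$$L(F^K)\simeq\operatorname{colim}L(D^K)\simeq\operatorname{colim}(LD)^K\simeq(LF)^K.$$

Colimits in $\widehat{\mathcal P}$ are universal, so for (3) it suffices to consider base change along $Y\to LF$ with $Y$ a generator. In that case (G2) and (G1) give
$$L(F\times_{LF}Y)\simeq\operatorname{colim}L(D\times_{LF}Y)\simeq\operatorname{colim}(LD\times_{LF}LY)\simeq LY.\qquad∎$$

By (3), $L$ preserves pullbacks in $\mathcal P$ over objects of $\mathcal X$. Indeed, for $B\in\mathcal X$ the map $Y\times_BY'\to LY\times_BLY'$ is a composite of two base changes of units.

Call $F\in\mathcal P$ *good* if $Y\times_FY'\to Y\times_{LF}Y'$ is an $L$-equivalence for all $Y,Y'\in\widehat{\mathcal P}/F$. Both sides preserve colimits in each variable, so it suffices to test this on generators. By the previous paragraph, $F$ is good if and only if $L$ preserves pullbacks in $\mathcal P$ over $F$. In particular, every object of $\mathcal D$ is good, by (G2).

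*Proof that the axioms are sufficient.* Let $F\in\mathcal P$. We show that $F$ is good. Let $S\in\mathcal D$ be the coproduct in $\mathcal P$ of the domains of all maps $D\to F$ with $D\in\mathcal D_0$. Every map from an object of $\mathcal D_0$ to $F$ lifts along $S\to F$. Since $\mathcal D_0$ is closed under tensors with shapes, the maps $S^K\to F^K$ and their base changes have the same lifting property.

Let $\check C$ be the Čech nerve of $S\to F$. This map is an effective epimorphism in $\widehat{\mathcal P}$, so $\Gamma=L\check C$ has colimit $LF$. The cotensors of $S$ are good, and $L$ commutes with cotensors by shapes. It follows that $\Gamma$ is a groupoid object and that $g_\sigma(\Gamma)=L(g_\sigma(\check C))$.

Write $g_\sigma(\check C)$ as $H'\to H$. By $(*)$, it is a base change of $S^K\to F^\sigma\simeq F^K$. Hence every map $D\to H$ with $D\in\mathcal D_0$ lifts to $H'$. By Proposition 3.5(1), $LH'\to LH$ is a cover. So $\Gamma$ is a congruence, and (G3) gives
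$$L(S\times_FS)\simeq LS\times_{LF}LS.$$
Any generators $Y,Y'$ over $F$ lift to $S$, and $Y\times_FY'=Y\times_S(S\times_FS)\times_SY'$. Since $S$ is good, we conclude that $L(Y\times_FY')\simeq LY\times_{LF}LY'$. Thus $F$ is good.

We have shown that $L|_{\mathcal P}$ preserves pullbacks. It also preserves the terminal object and cotensors by shapes, and hence cotensors by all compact objects. ∎

### 3.3. Necessity

**Lemma 3.6.** *Let $a\colon\widehat{\mathcal P}\to\mathcal E$ be a left exact localization that commutes with cotensors by shapes. Suppose that $\mathcal X\subseteq\mathcal E$ and that covers are effective epimorphisms in $\mathcal E$. Then the colimit $G$ in $\mathcal E$ of a congruence $\Gamma$ of $\mathcal X$ lies in $\mathcal P$.*

*Proof.* Put $A=\Gamma_0$. Cotensors by shapes preserve limits and colimits in $\mathcal E$, so $A^K\to G^K$ is an effective epimorphism with Čech nerve $\Gamma^K$. In particular, $G^\emptyset\simeq1$.

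For a gluing square $\sigma$, the Čech nerve of $A^K\to G^\sigma$ is $\Gamma^{K_1}\times_{\Gamma^{K_0}}\Gamma^{K_2}\simeq\Gamma^K$. By $(*)$, the base change of this map along an effective epimorphism is the cover $g_\sigma(\Gamma)$. So it is itself an effective epimorphism. Therefore $G^K$ and $G^\sigma$ are both the colimit of $\Gamma^K$, and Lemma 2.3(3) applies. ∎

*Proof that the axioms are necessary.* Let $L\colon\mathcal P\to\mathcal X$ be an accessible left exact localization of the presheaves on some small $\mathcal V$-category.

(G1) Evaluation at $c$ restricts on $\mathcal X$ to $\mathcal X(Lc,-)$. Hence the colimit $F$ in $\widehat{\mathcal P}$ of a special diagram $(A_i)$ lies in $\mathcal P$. In $\widehat{\mathcal P}$ we have $F\times_{LF}B'=\operatorname{colim}(A_i\times_{LF}B')$ and $F^K=\operatorname{colim}A_i^K$. These objects lie in $\mathcal P$, where $L$ is left exact. Applying $L$ gives (G1).

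(G2) Let $\mathcal C'$ be a site for $\mathcal X$. Its reflector is $L\circ\Psi$, where $\Psi$ is the colimit-preserving extension of $\mathcal C'\to\mathcal X\to\mathcal P$ to presheaves on $\mathcal C'$. The value $\Psi(F)(c)$ is the $F$-weighted colimit of the left exact functor $\mathcal X(Lc,-)|_{\mathcal C'}$. By Lemma 2.2, it is a filtered colimit of values of $F$. So $\Psi$ is left exact. This proves (G2) and the last assertion of the theorem.

(G3) Take $\mathcal E$ as in Proposition 2.5. Let $A\to B$ be a cover, witnessed by a special diagram $(B_i)$, and let $F$ be the colimit of this diagram in $\widehat{\mathcal P}$. Then $F\to B$ is an $L$-equivalence in $\mathcal P$, so $a$ inverts it. Hence the maps $B_i\to B$ are jointly effectively epimorphic in $\mathcal E$, and $A\to B$ is an effective epimorphism. By Lemma 3.6, the colimit in $\mathcal E$ of a congruence lies in $\mathcal E\cap\mathcal P=\mathcal X$. Since groupoid objects of $\mathcal E$ are effective, so is the congruence. ∎

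### 3.4. Examples

**Example 3.7.** Let $\mathcal V$ be spaces, with the finite sets as shapes. Then $\mathcal D$ consists of the coproducts of objects of $\mathcal X$, and (G2) says that coproducts are disjoint and universal.

For a gluing square, the graph with vertices $K_1\amalg K_2$ and edges $K_0$ is a forest. Choosing a root in each tree gives a section of $g_\sigma$, so every groupoid object is a congruence. If all colimits are universal, then $L$ preserves finite products, and (G1) follows. Theorem 3.4 therefore contains the theorem of Toën–Vezzosi and Lurie.

**Example 3.8.** Axiom (G1) is needed even for spaces. Parametrized spectra form an ∞-topos [Hoy], and hence so do their simplicial objects. These are pairs $(B,E)$, where $B$ is a simplicial space and $E$ is a presheaf of spectra on its category of simplices. Let $\mathcal X$ consist of the pairs for which $E$ inverts all arrows. This subcategory is defined by inverting a set of maps, so it is presentable. It is closed under limits and coproducts.

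It is also closed under quotients of groupoid objects. Indeed, let $A\to G$ be an effective epimorphism with $A$ and $A\times_GA$ in $\mathcal X$. Each simplex of $G$ lifts to $A$, and by stability the spectrum of $G$ at that simplex is the pushout of two copies of the spectrum of $A$ along that of $A\times_GA$. So $G\in\mathcal X$. Thus (G2) and (G3) hold.

However, for a nonzero spectrum $E$, the pushout in $\mathcal X$ of
$$(\{0\},E)\longleftarrow(\{0\},0)\longrightarrow(\Delta^1,0)$$
is $(\Delta^1,E)$. Pulling this diagram back along $(\{1\},0)\to(\Delta^1,E)$ gives one with colimit $(\{1\},\Omega E)$. So $\mathcal X$ is not an ∞-topos.

## 4. Topoi of higher categories

Let $0\le d\le\omega$ and $\mathcal V=\mathrm{Cat}_d$, where $\mathrm{Cat}_\omega$ is the limit of the $\mathrm{Cat}_d$ along the core functors. This category is cartesian closed and compactly generated by the cells $C_j$, and its compact objects are closed under products [Rez, Lou1]. We take all compact objects as shapes. The essentially surjective and the fully faithful functors form a factorization system. A compact $d$-category has finitely many objects up to equivalence.

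### 4.1. Directed congruences

**Lemma 4.1.** *Let $k\colon K'\to K$ and $l\colon M'\to M$ be essentially surjective functors.*

1. *For a functor $Z\to B$ from a space, the $d$-category $Z^{K'}\times_{B^{K'}}B^K$ is a space.*
2. *The functor $(K\times M')\amalg(K'\times M)\to K\times M$ is left orthogonal to monomorphisms.*

*Proof.* The degeneracy $B^{C_{j-1}}\to B^{C_j}$ is fully faithful. This follows by induction on $j$ from the pullback formula for the hom-objects of $B^{C_j}$ [Nui, §4.1]. A $j$-cell of $B^K$ is therefore invertible as soon as its components at the objects of $K$ are. Hence every cell of the pullback in (1) is invertible.

A functor factors through a subobject as soon as all its cells do. Every cell $(x,y)$ of $K\times M$ is a composite of cells $(x,\mathrm{id}_b)$ and $(\mathrm{id}_c,y)$, where $b$ and $c$ are objects. Both factors come from the domain of the functor in (2). ∎

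Let $\mathcal K$ be the $\mathcal V$-category of essentially surjective functors between compact $d$-categories, as a full subcategory of $\mathcal V^{[1]}$. It is closed under finite colimits and under tensors with compact objects.

**Definition 4.2.** A *directed congruence* in $\mathcal X$ is a left exact functor $\mathcal K^{op}\to\mathcal X$. The *kernel* of $f\colon A\to B$ is the directed congruence
$$\mathrm{Ker}(f)(K'\to K)=A^{K'}\times_{B^{K'}}B^K.$$
The left adjoint of $\mathrm{Ker}\colon\mathcal X^{[1]}\to\mathrm{Fun}_{\mathcal V}(\mathcal K^{op},\mathcal X)$ takes a diagram to its *quotient*. A map $m$ is *fully faithful* if each $\mathcal X(T,m)$ is. A *surjection* is a map left orthogonal to the fully faithful maps.

For example, the value of $\mathrm{Ker}(f)$ on $\{0,1\}\to[1]$ is the comma object $A\downarrow_BA$. Left exact functors preserve kernels, and left adjoint $\mathcal V$-functors preserve quotients and surjections.

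Every essentially surjective functor is a filtered colimit of objects of $\mathcal K$. To see this, enlarge the domain of any compact approximation by lifts of the finitely many objects of its codomain. This and Lemma 2.2 show that $\mathrm{Ker}$ identifies the essentially surjective functors with the directed congruences in $\mathcal V$. The same holds pointwise in $\mathcal P$, where the quotient of $\mathrm{Ker}(f)$ is the map from $A$ to the pointwise full image of $f$. It also follows that $m\colon A\to B$ is fully faithful if and only if $\mathrm{Ker}(\mathrm{id}_A)\simeq\mathrm{Ker}(m)$. So left exact functors preserve fully faithful maps.

**Theorem 4.3.** *A presentable $\mathrm{Cat}_d$-category $\mathcal X$ is a topos if and only if it satisfies* (G1) *and:*

- (G2′) *for each diagram $(A_z)$ indexed by a space, with colimit $B$, base change is an equivalence of underlying categories $\mathcal X_{/B}\to\lim_z\mathcal X_{/A_z}$, and $\operatorname{colim}_zA_z^{C_j}\simeq B^{C_j}$ for all $j$;*
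- (G3′) *surjections are stable under base change, every surjection is the quotient of its kernel, and every directed congruence is the kernel of its quotient.*

*Proof of necessity.* Both conditions hold in $\mathcal V$, and hence in presheaf categories. Let $L\colon\mathcal P\to\mathcal X$ be a left exact localization.

For (G2′), let $F$ be the colimit of $(A_z)$ in $\mathcal P$. The functors $F\times_{LF}(-)$ and $L$ identify $\mathcal X_{/LF}$ with the objects of $\mathcal P_{/F}$ whose base changes to all $A_z$ lie in $\mathcal X$. The assertion on cotensors follows by applying $L$.

For (G3′), factor a map $A\to B$ of $\mathcal X$ through its pointwise full image $I$. Then $A\to LI\to B$ is a surjection followed by a fully faithful map. So $A\to B$ is a surjection if and only if $LI\simeq B$. All three assertions now follow from those for $\mathcal P$ by applying $L$. ∎

For the converse we verify (G2) and (G3). Fix a site for $\mathcal X$.

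### 4.2. Exactness of sums

**Proposition 4.4.** *Conditions* (G2′) *and* (G3′) *imply* (G2).

*Proof.* Let $\mathrm{Fam}\subseteq\mathcal P$ consist of the colimits of diagrams $Z\to\mathcal X$, where $Z$ is a space. Equivalently, these are the presheaves with a map to a constant space $Z$ whose fibres lie in $\mathcal X$. Objects of $\mathcal X$ are filtered colimits of representables, so the maps from such a presheaf to a constant presheaf $K$ are just the maps $Z\to K$. In particular, $Z$ depends functorially on the presheaf.

It follows that $\mathrm{Fam}$ is closed under coproducts and finite limits. Pullbacks are computed by pulling back the index spaces and the fibres, and cotensors by cells are computed fibrewise. By (G2′), the same formulas hold in $\mathcal X$. So $L$ is left exact on $\mathrm{Fam}$.

Let $\mathcal F$ consist of the presheaves $F$ such that $\mathrm{Ker}(f)$ takes values in $\mathrm{Fam}$ for every $f\colon A\to F$ with $A\in\mathrm{Fam}$. It contains $\mathrm{Fam}$. For such a map $f$ with $F\in\mathcal F$, we claim that
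$$L\,\mathrm{Ker}(f)\simeq\mathrm{Ker}(Lf).\tag{4.1}$$
If $f$ is pointwise essentially surjective, the left side is a directed congruence with quotient $Lf$, so this is (G3′). In general, add representable summands to $A$ to make $f$ essentially surjective, and recover the original kernel by base change.

We show that $\mathcal F$ is closed under finite limits and that $L$ preserves them. Retracts are clear.

*Pullbacks.* Let $F=F_1\times_{F_0}F_2$ with all $F_i\in\mathcal F$. For $A\to F$ we have
$$\mathrm{Ker}(A\to F)=\mathrm{Ker}(A\to F_1)\times_{\mathrm{Ker}(A\to F_0)}\mathrm{Ker}(A\to F_2),\tag{4.2}$$
so $F\in\mathcal F$. Choose surjections $A_i\to F_i$ from objects of $\mathrm{Fam}$, and put $A=A_1\times_{F_0}A_2$. This is a base change of the value of $\mathrm{Ker}(A_1\amalg A_2\to F_0)$ on $\{0,1\}\to C_0$. Hence $A\in\mathrm{Fam}$, and $LA\simeq LA_1\times_{LF_0}LA_2$ by (4.1).

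Both $LA\to LF$ and $LA\to LF_1\times_{LF_0}LF_2$ are surjections, the second by stability under base change. By (4.1) and (4.2) they have the same kernel. So their targets agree, by (G3′).

*Cotensors.* Let $F\in\mathcal F$, let $K$ be compact, and let $k\colon K'\to K$ be essentially surjective with $K'$ a finite set. For $f\colon A\to F$ with $A\in\mathrm{Fam}$, put $A_k=\mathrm{Ker}(f)(k)$. Then
$$\mathrm{Ker}(A_k\to F^K)(l)=\mathrm{Ker}(f)(k\times l).\tag{4.3}$$
Any map $A'\to F^K$ with $A'\in\mathrm{Fam}$ factors through such an $A_k$, with $A=\coprod_{K'}A'$. Its kernel is a base change of (4.3), so $F^K\in\mathcal F$.

If $f$ is a surjection, then so are $LA_k\to L(F^K)$ and $LA_k\to(LF)^K$. They have the same kernel by (4.1) and (4.3), so their targets agree.

*Sums.* Every constant presheaf $K$ lies in $\mathcal F$. Indeed, a map $A\to K$ factors through the index space $Z$ of $A$, and its kernel at $l\colon M'\to M$ is $A^{M'}\times_{Z^{M'}}\mathrm{Ker}(Z\to K)(l)$. The last term is a space by Lemma 4.1(1). Therefore $\mathcal F$ is closed under $K\cdot(-)=K\times(-)$.

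Finally, a map $A\to\coprod F_i$ decomposes as a coproduct of maps $A_i\to F_i$. At $M'\to M$ with $M$ connected, its kernel is the coproduct of their kernels. Every compact $M$ is a finite coproduct of connected ones, so $\mathcal F$ is closed under coproducts.

We conclude that $\mathcal D\subseteq\mathcal F$. ∎

### 4.3. Effectivity

Now assume (G1), (G2′) and (G3′), so that Proposition 3.5 is available. Call a map of $\widehat{\mathcal P}$ *stable* if all base changes of all its cotensors by shapes are $L$-equivalences. By Proposition 3.5, the unit $\eta_F$ is stable for every $F\in\mathcal P$.

Let $\Sigma$ consist of the stable monomorphisms into generators, the units of generators, and the cotensors of all these by shapes. Then $\Sigma'$ consists of $L$-equivalences; for the units of generators this follows from (G2). Since $\mathcal V$ is cartesian, $K\cdot g$ is a base change of $g$. So Lemma 2.4 provides $a\colon\widehat{\mathcal P}\to\mathcal E$, commuting with cotensors by shapes, with $\mathcal X\subseteq\mathcal E$. By construction, $a$ inverts all stable monomorphisms and takes the generators into $\mathcal X$.

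Covers are effective epimorphisms in $\mathcal E$. To see this, let $I\subseteq B$ be the image in $\widehat{\mathcal P}$ of a cover $A\to B$, and let $F\in\mathcal P$ be the colimit in $\widehat{\mathcal P}$ of a special diagram witnessing it. The stable map $F\to B$ factors through $I$. The map $F\to I$ is a base change of $F\to B$, so it is stable as well. By two-out-of-three, $I\to B$ is stable, and hence inverted by $a$.

**Lemma 4.5.** *Let $f\colon A\to F$ be an effective epimorphism in $\mathcal E$, with $A\in\mathcal X$ and $F\in\mathcal E\cap\mathcal P$. If $\mathrm{Ker}(f)$ takes values in $\mathcal X$, then $F\in\mathcal X$.*

*Proof.* Let $q\colon A\to Q$ be the quotient of $\mathrm{Ker}(f)$ in $\mathcal X$, and let $A\to I$ be its quotient in $\mathcal P$. Then $Q=LI$. By (G3′) we have $\mathrm{Ker}(q)=\mathrm{Ker}(f)$, so $I$ is the pointwise full image of both $f$ and $q$.

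The map $aI\to F$ is a monomorphism and an effective epimorphism, hence an equivalence. The map $I\to Q$ is a monomorphism and a unit, so $a$ inverts it. Thus $F\simeq Q$. ∎

Let $\Gamma$ be a congruence, put $A=\Gamma_0$, and let $G$ be the colimit of $\Gamma$ in $\mathcal E$. By Lemma 3.6, $G\in\mathcal P$. Call a map $Y\to W$ in $\mathcal E\cap\mathcal P$ *representable* if $Y\times_WT\in\mathcal X$ for all $T\to W$ with $T\in\mathcal X$. Such maps are closed under composition, base change and diagonals.

**Lemma 4.6.** *For each compact $K$, the diagonal of $G^K$ is representable.*

*Proof.* Let $Y\to T$ be a base change of this diagonal, with $T\in\mathcal X$. The map $A^K\to G^K$ is an effective epimorphism, and $\mathcal X$ generates $\mathcal E$ under colimits. So there is a jointly effectively epimorphic family $T_i\to T$, with $T_i\in\mathcal X$, whose maps to $G^K\times G^K$ lift to $A^K\times A^K$. Each $Y\times_TT_i$ is then a base change of $\Gamma_1^K$, and lies in $\mathcal X$.

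By Proposition 3.5(3), the map $Y\times_TT_i\to LY\times_TT_i$ is an $L$-equivalence. It is a map between objects of $\mathcal X$, so it is an equivalence. Therefore $Y\simeq LY$. ∎

**Lemma 4.7.** *If a functor $u\colon M\to N$ between compact $d$-categories is left orthogonal to monomorphisms, then $G^N\to G^M$ is representable.*

*Proof.* Consider the category $J$ of factorizations $M\to M_1\to N$ of $u$, with $M_1$ compact and $G^{M_1}\to G^M$ representable. It has finite colimits, so it is filtered. Let $M_\infty$ be the colimit of the $M_1$.

We claim that $M_\infty\to N$ is a monomorphism. Take a map $S^n\times K\to M_\infty$, with $n\ge0$ and $K$ compact, whose composite to $N$ is extended along the projection to $K$. It factors through some $M_1$. Put $M_2=M_1\amalg_{S^n\times K}K$. Then $G^{M_2}\to G^{M_1}$ is a base change of an iterated diagonal of $G^K$, so $M_2\in J$ by Lemma 4.6. Thus the given extension lifts to $M_\infty$. This shows that the fibres of $\mathrm{Map}(K,M_\infty)\to\mathrm{Map}(K,N)$ are empty or contractible.

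By orthogonality, $M_\infty\simeq N$. By compactness, $N$ is a retract under $M$ of some $M_1$. Hence $G^N$ is a retract over $G^M$ of $G^{M_1}$. ∎

*Proof of sufficiency in Theorem 4.3.* By Theorem 3.4 and Proposition 4.4, it remains to show that $\Gamma$ is effective. For this it suffices that $G\in\mathcal X$. By Lemma 4.5, we only need to show that
$$R=A^{K'}\times_{G^{K'}}G^K$$
lies in $\mathcal X$ for each $K'\to K$ in $\mathcal K$.

The object $Z=A^{K'}\times_{G^{K'}}A^K$ lies in $\mathcal X$ by Lemma 4.6. The map $Z\to R$ is a base change of $A^K\to G^K$, so it is an effective epimorphism. Its kernel at $M'\to M$ is
$$\big(A^{K\times M'}\times A^{K'\times M}\big)\times_{G^{(K\times M')\amalg(K'\times M)}}G^{K\times M}.$$
This lies in $\mathcal X$ by Lemmas 4.1(2) and 4.7. A second application of Lemma 4.5 gives $R\in\mathcal X$. ∎

## 5. Straightening in a topos

Let $d$ be finite. We use the following results of Nuiten [Nui, §5.2 and Theorem C].

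- The $d$-cocartesian fibrations and the *strong* maps between them are closed under limits and cotensors. Strong maps are those preserving the distinguished lifts, called *lateral* cells.
- The category of $d$-cocartesian fibrations and strong maps over $B$ is equivalent, naturally in $B$, to the underlying category of $\mathrm{Fun}(B,\mathrm{Cat}_d)$.

If the base of such a fibration is a $d$-category, so is its domain. Let $\mathrm{Fib}\subseteq\mathcal V^{[1]}$ be the locally full $\mathcal V$-subcategory of these fibrations and strong maps. It is closed under filtered colimits, since cocartesian and cartesian cells are defined by pullback squares of hom-objects. The lateral cells of a filtered colimit are those coming from lateral cells at some stage.

A map $p\colon E\to B$ in $\mathcal X$ is a *$d$-cocartesian fibration* if the functor $\mathcal X(-,p)$ factors through $\mathrm{Fib}$. Strong maps are defined in the same way. We write $\mathrm{Cocart}_{\mathcal X}(B)$ for the resulting category over $B$. It depends contravariantly on $B$ by base change.

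**Theorem 5.1.** *If $\mathcal X$ is a $\mathrm{Cat}_d$-topos, then $\mathrm{Cocart}_{\mathcal X}$ sends small colimits to limits.*

*Proof.* For $\mathcal X=\mathcal V$ this follows from straightening. Equivalently, the following holds in $\mathrm{Fib}$. A diagram whose squares are all cartesian has a colimit, this colimit lies over the colimit of the bases, and the colimit cones are exactly the cartesian cones over it. These are enriched colimits, because $\mathrm{Fib}$ has cotensors.

By closure under limits and cotensors, the fibrations in $\mathcal P$ are the $\mathcal V$-functors $\mathcal C^{op}\to\mathrm{Fib}$. The colimits just described can be formed pointwise, so the theorem holds for $\mathcal P$.

Now let $L\colon\mathcal P\to\mathcal X$ be a left exact localization. For $T\in\mathcal X$, apply Lemma 2.2 to $\mathcal X(T,L(-))$ on a sufficiently large small subcategory of $\mathcal P$ closed under finite limits. For a fibration $p$, this expresses $\mathcal X(T,Lp)$ as a filtered colimit of fibrations $\mathcal P(Y_\alpha,p)$ along strong maps, naturally in $T$ and $p$. By the description of lateral cells in filtered colimits, $L$ preserves fibrations and strong maps, and the unit $p\to Lp$ is strong.

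Let $(B_i)$ be a diagram in $\mathcal X$, and let $F$ be its colimit in $\mathcal P$. By the case of presheaves, $\lim_i\mathrm{Cocart}_{\mathcal X}(B_i)$ is the full subcategory of $\mathrm{Cocart}_{\mathcal P}(F)$ on those $E$ for which all $E_i=E\times_FB_i$ lie in $\mathcal X$.

For such an $E$, the strong map $E\to F\times_{LF}LE$ restricts over $B_i$ to the equivalence $E_i\to LE_i$. It is therefore an equivalence. Conversely, $L(F\times_{LF}E')\simeq E'$ for every $E'\in\mathrm{Cocart}_{\mathcal X}(LF)$. Thus $L$ and base change along $F\to LF$ are mutually inverse. ∎

**Remark 5.2.** Descent for fibrations does not by itself imply left exactness. Consider the $\mathrm{Cat}_1$-category of idempotent complete categories. Its cocartesian fibrations over $B$ are classified by the functors from $B$ to itself, so it satisfies the conclusion of Theorem 5.1.

Let $E$ be the free category on an object $x$ with a retract $r$. Among idempotent complete categories, $\{x\}\to E$ is a surjection. Its base change along $\{r\}\to E$ is $\emptyset\to\{r\}$, so (G3′) fails. Idempotent completion preserves products and comma objects but not pullbacks, and this separates the topoi of [AM] from those considered here.
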